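# Unstable minimal annuli without a gradient flow: a short proof of Kim's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of H. Kim's theorem on unstable minimal annuli in Riemannian manifolds. We freeze the boundary parametrization and take the min-max over conformal structures. An energy inequality and a partition of unity then replace the gradient flow and the boundary regularity theory. The proof works for $C^1$ curves, and the given minimal annulus need not be a local minimizer.

## 1. Introduction

Let $N\subset\mathbb R^k$ be a complete, isometrically embedded Riemannian manifold, and let $\Gamma_1,\Gamma_2\subset N$ be disjoint Jordan curves. Let $D$ be the closed unit disc and $Z_L=[0,L]\times S^1$, with coordinates $(s,\theta)$. The cylinder $Z_L$ is conformal to $\{e^{-L}\le|z|\le1\}$.

A *disc* or *annulus* is an $H^1\cap C^0$ map from $D$ or some $Z_L$ to $N$. It *spans* the curves if its boundary values are weakly monotone parametrizations of them. It is *minimal* if it is harmonic and weakly conformal. Its energy is $E(u)=\frac12\int|du|^2$ and its area is $A(u)$. Annuli *converge* if their lengths $L$ converge and the linearly rescaled maps converge in $H^1\cap C^0$.

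Kim [K1] considers two settings.

- **(C1)** The curves and all maps lie in an open geodesic ball of radius less than $\pi/(2\sqrt\kappa)$ that meets the cut locus of none of its points. Here $\kappa>0$ is an upper bound for the sectional curvature.
- **(C2)** $N$ is compact with nonpositive curvature, both curves are contractible, and annuli are taken in a fixed homotopy class.

**Theorem 1** ([K1, Theorem 4.2]). *Let $\Gamma_1,\Gamma_2$ be $C^3$ and satisfy (C1) or (C2). Suppose that $\operatorname{dist}(F^1,F^2)>0$ whenever $F^1,F^2$ are discs of least energy spanning $\Gamma_1,\Gamma_2$. Suppose that $E$ has a strict local minimizer, up to rotations, among spanning annuli. Then either some spanning minimal annulus is not a local minimizer of $E$, or some minimal disc spanning $\Gamma_1$ or $\Gamma_2$ does not have least energy.*

The statement in [K1] leaves the quantifier on $F^1,F^2$ implicit, but the proof there applies the hypothesis to every pair of minimizers. This is necessary: the appendix shows that the theorem is false if only one pair is assumed disjoint. The appendix is not used in the proof.

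### Previous work

The Euclidean case is due to Struwe [S]; Jost and Struwe [JS] treat other topological types. Kim's proof, the only one I know for Theorem 1, follows Struwe. It differentiates the harmonic extension operator and controls its Jacobi fields as the annulus degenerates. It then proves $H^{2,2}$ regularity of critical points [K2], verifies a Palais–Smale condition on a partially compactified parameter space, and constructs a flow on that space. Later approaches by flows [RS] and by harmonic replacement [LSZ] concern Euclidean targets and discs respectively.

### What is new

Our proof needs none of those steps, and it gives a stronger result. Call a closed ball $B\subset N$ with centre $p$ and radius $r<\pi/2$ *regular* if $N$ has curvature at most $1$ and $B$ meets the cut locus of none of its points.

**Theorem 2.** *Let $\Gamma_1,\Gamma_2$ be disjoint $C^1$ Jordan curves in a regular ball $B$, and consider only maps into $B$. Assume:*

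- **(H1)** *for each $i$, all minimal discs spanning $\Gamma_i$ have the same energy $e_i$;*
- **(H2)** *no minimal disc spanning $\Gamma_1$ meets one spanning $\Gamma_2$.*

*If there is a spanning minimal annulus $y$, then there is a spanning minimal annulus $u$ with $E(u)>e_1+e_2$ that is a limit of spanning annuli of strictly smaller energy. All these annuli have the boundary orientations of $y$.*

**Theorem 2 implies Theorem 1.** The given local minimizer $y$ is a minimal annulus, by the classical variations of the map, its parametrization and its modulus [C, J]. Assume that every minimal disc spanning $\Gamma_1$ or $\Gamma_2$ has least energy.

In case (C1), rescale the metric and let $B$ be a closed concentric ball containing the image of $y$. Then (H1) and (H2) hold.

In case (C2), lift $y$ to the universal cover, which is possible because the curves are contractible. By the Cartan–Hadamard theorem, a ball $B$ containing the lift is regular after rescaling. Minimal discs spanning the lifted curves project to minimal discs of the same energy, so (H1) and (H2) hold. Project the annuli given by Theorem 2 to $N$. They lie in the homotopy class of $y$, since $B$ is contractible and the boundary orientations agree. ∎

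### Sources of the ideas

Lemma 1(b) is a version, without a small-energy assumption, of the energy convexity of Colding and Minicozzi [CM]; see [B] for related inequalities in CAT(1) spaces. The comparison argument and Lemma 1(c) follow Jäger and Kaul [JK]. Comparing area with energy along paths comes from [CM], and formula (2) goes back to Morrey [M]. The lower bound in Lemma 3 plays the role of [S, Lemma 4.15] and [K1, Lemma 4.3].

## 2. Preliminaries

From now on, maps take values in $B$, and $c,C>0$ denote constants depending only on $B\subset N\subset\mathbb R^k$. Differences of maps are taken in $\mathbb R^k$. For interpolation we use normal coordinates at $p$, in which $B$ is a Euclidean ball with a uniformly equivalent metric.

Besides basic elliptic theory, we use three classical facts.

- **(D)** Every disc or annulus in $B$ has the same boundary values as a harmonic one in $B$, smooth in the interior [HKW].
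- **(U)** For every smooth metric on a closed disc or cylinder, there is an orientation-preserving conformal diffeomorphism onto it from $D$ or from a unique $Z_L$. It is smooth up to the boundary and can be chosen to respect the order of the boundary circles [J].
- **(CL)** (Courant–Lebesgue [C].) For each point $z$ of the domain and small $\delta$, the circle about $z$ of some radius in $(\delta,\sqrt\delta)$, intersected with the domain, has image of length at most $C\sqrt{E(u)/|\log\delta|}$. Consequently, spanning discs of bounded energy that satisfy a three-point condition have equicontinuous boundary values.

If $u$ is harmonic, $\Delta u$ is normal to $N$ and quadratic in $du$. For $q\in B$, the normal part of $q-u$ is $O(|q-u|^2)$. Hence
$$|\Delta u|\le C|du|^2,\qquad |(q-u)\cdot\Delta u|\le C|q-u|^2|du|^2. \tag{1}$$

A *structure* on a domain is a smooth field $a$ of positive symmetric $2\times2$ matrices of determinant one. The energy for the metric $a^{-1}$ is
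$$E_a(u)=\tfrac12\int a^{ij}\,\partial_iu\cdot\partial_ju .$$
A convex combination of structures has determinant at least one. Dividing by the square root of the determinant gives a structure, which we call their *normalized combination*. Its energy is at most the corresponding combination of energies.

We have
$$A(u)=\inf_aE_a(u). \tag{2}$$
Indeed, $A\le E_a$ by the inequality of arithmetic and geometric means. Conversely, put $G=(\partial_iu\cdot\partial_ju)$ and $G_\varepsilon=G+\varepsilon(1+\operatorname{tr}G)I$. The bounded measurable field $a=\sqrt{\det G_\varepsilon}\,G_\varepsilon^{-1}$ satisfies $E_a(u)\le\int\sqrt{\det G_\varepsilon}\to A(u)$. Now mollify, normalize, and use dominated convergence.

Bilinearity of the wedge product gives
$$|A(u)-A(v)|\le C\sqrt{E(u-v)\,\big(E(u)+E(v)\big)}. \tag{3}$$

By (U), both (3) and the next lemma hold for every $E_a$, with the same constants.

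## 3. The energy inequality

**Lemma 1.** *Let $u$ be a harmonic disc or annulus, and put $\vartheta=1-\frac12\cos r<1$.*

*(a) $\int|du|^2\phi^2\le\vartheta\int|d\phi|^2$ for all $\phi\in H^1_0$.*

*(b) If $v$ has the boundary values of $u$, then*
$$E(v-u)\le C\,\big(E(v)-E(u)\big).$$
*In particular, harmonic extensions are unique and minimize energy.*

*(c) For $q\in B$ and every subdomain $U$, $\ \sup_U|u-q|\le C\sup_{\partial U}|u-q|$.*

*Proof.* Let $\rho$ be the distance in $N$. On $B\times B$ we have $\rho<\pi$, and $V(x,x')=\nabla_x\cos\rho(x,x')$ is smooth and vanishes on the diagonal. For $x\ne x'$, it is $\sin\rho$ times the initial unit tangent of the geodesic from $x$ to $x'$.

Split $X\in T_xN$ and $Y\in T_{x'}N$ into components $X_1,Y_1$ along this geodesic and normal parts $X^\perp,Y^\perp$. Let $J$ be the Jacobi field on $[0,\rho]$ with end values $X^\perp,Y^\perp$. Then
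$$X\cdot dV(X,Y)=\cos\rho\;X_1(Y_1-X_1)+\sin\rho\;\langle J,J'\rangle(0).$$
The curvature bound gives $|J|''+|J|\ge0$, so
$$\sin\rho\;|J(t)|\le\sin(\rho-t)\,|X^\perp|+\sin t\,|Y^\perp|,$$
with equality at $t=0$. Differentiating there yields
$$X\cdot dV(X,Y)\le\cos\rho\;X_1Y_1+|X^\perp||Y^\perp|-\cos\rho\;|X|^2. \tag{4}$$
For $Y=0$ this bounds the Hessian of $\cos\rho(\cdot,x')$. Thus $\psi_q=\cos\rho(u,q)$ satisfies
$$\Delta\psi_q\le-|du|^2\psi_q\qquad(q\in B). \tag{5}$$
Write $\psi=\psi_p$, so that $\cos r\le\psi\le1$.

(a) The function $f=\psi-\frac12\cos r$ satisfies $0<f\le\vartheta\psi$, so $|du|^2\le-\vartheta\,\Delta f/f$. For $\phi\in C_c^\infty$,
$$-\int\phi^2\,\frac{\Delta f}{f}=\int|d\phi|^2-\int\Big|d\phi-\phi\,\frac{df}f\Big|^2\le\int|d\phi|^2 .$$
Density and Fatou's lemma give (a).

(b) Put $\sigma=2\sin(\rho/2)$, so that $d\sigma(X,Y)=\cos(\rho/2)(Y_1-X_1)$. By (4),
$$\begin{aligned}|Y|^2-|X|^2-2X\cdot dV(X,Y)&\ge X_1^2+Y_1^2-2\cos\rho\;X_1Y_1-\sigma^2|X|^2\\&\ge d\sigma(X,Y)^2-\sigma^2|X|^2.\end{aligned}$$
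Apply this with $(X,Y)=(\partial_iu,\partial_iv)$. Almost everywhere on $\{u=v\}$, the first and last expressions both vanish. The field $V(u,v)\in H^1_0\cap C^0$ is tangent to $N$ along $u$, so $\int du\cdot d(V(u,v))=0$. Integrating and applying (a) to $\sigma=\sigma(u,v)$, we get
$$2\big(E(v)-E(u)\big)\ge\int\big(|d\sigma|^2-\sigma^2|du|^2\big)\ge(\vartheta^{-1}-1)\int\sigma^2|du|^2 .$$
On the other hand, (1) gives
$$E(v-u)=E(v)-E(u)+\int(v-u)\cdot\Delta u\le E(v)-E(u)+C\int\sigma^2|du|^2 .$$
Together these prove (b).

(c) The function $g=(1-\psi_q)/\psi$ is comparable to $|u-q|^2$. By (5), $\operatorname{div}(\psi^2\nabla g)\ge\psi|du|^2\ge0$. Apply the maximum principle. ∎

## 4. Compactness

Call a sequence $u_n$ *almost minimal* if its terms are harmonic spanning maps of bounded energy and $E(u_n)-A(u_n)\to0$. If $\lambda_n\ge\mu_n$ are the singular values of $du_n$, the last condition says that $\int(\lambda_n-\mu_n)^2\to0$. Hence
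$$\lambda_n^2-\tfrac12|du_n|^2\to0\quad\text{in }L^1. \tag{6}$$

**Lemma 2.** *Let $u_n$ be an almost minimal sequence, either of discs normalized by a three-point condition, or of annuli with $L_n\to L\in(0,\infty)$. Then a subsequence converges in $H^1\cap C^0$ to a spanning minimal disc or annulus.*

*Proof.* Rescale the annuli to $Z_L$, where they are harmonic for constant metrics tending to the standard one. In both cases (1) gives
$$\int du_n\cdot d\phi_n\to0\quad\text{if $\phi_n$ is bounded in $H^1_0$ and $\phi_n\to0$ uniformly.} \tag{7}$$
We pass to subsequences freely.

*Step 1: the interior.* By (CL) and Lemma 1(c), the $u_n$ are equicontinuous at interior points. So $u_n\to u$ weakly in $H^1$ and locally uniformly in the interior. Taking $\phi_n=\eta(u_n-u)$ in (7), with $\eta\in C_c^\infty$, gives convergence in $H^1_{\rm loc}$. Thus $u$ is harmonic and weakly conformal in the interior.

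*Step 2: the boundary values are equicontinuous.* For discs this is (CL). For annuli, suppose it fails on $\{s=0\}$, say. By (CL), there are arcs shrinking to a point whose images have diameter bounded below, while the images of their two endpoints approach each other. By monotonicity, the images of the complementary arcs shrink to a point $q\in\Gamma_1$. So $u$ has constant trace $q$ on $\{s=0\}$.

Put $w=u-q$. Conformality gives $|w\cdot du|^2\le\frac12|w|^2|du|^2$. By (1), for $0<\varepsilon<1$,
$$\Delta\log(|w|^2+\varepsilon)=\frac{2|du|^2+2w\cdot\Delta u}{|w|^2+\varepsilon}-\frac{4|w\cdot du|^2}{(|w|^2+\varepsilon)^2}\ge-C|du|^2 .$$
By (5), $\log(|w|^2+\varepsilon)-C\psi$ is therefore a subharmonic $H^1$ function for large $C$. The weak maximum principle gives
$$\log(|w|^2+\varepsilon)\le(1-s/L)\log\varepsilon+C .$$
Letting $\varepsilon\to0$ shows that $u\equiv q$. This is impossible, since the other trace of $u$ lies in $\Gamma_2$.

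Now (CL) and Lemma 1(c) give equicontinuity at boundary points too. So $u_n\to u$ uniformly, and $u$ spans.

*Step 3: no energy is lost.* There is a $C^1$ retraction $P$ of a neighbourhood of the curves in $\mathbb R^k$ onto the curves, with $dP$ of rank one and norm at most $3/2$. To construct it, parametrize a curve by arclength $\gamma$ and choose a smooth unit field $T$ close to $\gamma'$. Put $P(x)=\gamma(t)$, where $(x-\gamma(t))\cdot T(t)=0$ and $\gamma(t)$ is near $x$. The implicit function theorem gives the stated properties.

Let $0\le\eta\le1$ be a smooth cutoff, equal to $1$ on the boundary of the domain and supported in a thin collar. Put $w_n=u_n-u$, $M=\eta\,dP(u)$ and $\ell=\lim\int|dw_n|^2$. The maps
$$\phi_n=w_n-\eta\,\big(P(u_n)-P(u)\big)$$
vanish on the boundary, tend to $0$ uniformly, and satisfy $d\phi_n=dw_n-M\,dw_n+o(1)$ in $L^2$. So (7) and weak convergence give
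$$\ell=\lim\int du_n\cdot M\,du_n-\int du\cdot M\,du .$$
Since $M$ has rank at most one, $du_n\cdot M\,du_n\le\frac32\eta\lambda_n^2$. By (6),
$$\ell\le\tfrac34\limsup\int\eta|du_n|^2+\tfrac32\int\eta|du|^2\le\tfrac34\,\ell+\tfrac94\int\eta|du|^2 .$$
Shrinking the collar gives $\ell=0$. ∎

Long annuli can be compared directly with pairs of discs.

**Lemma 3.** *Let $u$ be harmonic on $Z_L$, with $L\ge1$. Let $v_1,v_2$ be the harmonic discs with the two boundary values of $u$, and let $\delta$ be the distance in $\mathbb R^k$ between their images. Then*
$$\frac{c\,\delta^2}{L}-\frac C{L^2}\le E(u)-E(v_1)-E(v_2)\le\frac CL, \tag{8}$$
$$A(u)\le A(v_1)+A(v_2)+C\sqrt{(1+E(u))/L}. \tag{9}$$

*Proof.* Regard the two discs conformally as $\{s\ge0\}$ and $\{s\le L\}$ in $\mathbb R\times S^1$, each with a point added. Multiplying $u$ by a cutoff in normal coordinates produces discs with the required boundary values, so $v_1,v_2$ exist by (D).

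Apply Lemma 1(a) with a piecewise linear $\phi(s)$ that equals $1$ on the middle third of $Z_L$ and $0$ at its ends. It shows that each of $u,v_1,v_2$ has energy at most $C/L$ on the middle third.

Interpolate linearly from $v_1$ to $v_2$ across the middle third, in normal coordinates. This gives a competitor for $u$ of energy at most $E(v_1)+E(v_2)+C/L$, and proves the upper bound in (8).

Next choose $s_0$ in the middle third such that $\gamma=u(s_0,\cdot)$ satisfies $\int|\gamma'|^2\le C/L^2$. Cut $u$ there, and cap both pieces by
$$\bar\gamma+(1-|s-s_0|)_+\,(\gamma(\theta)-\bar\gamma),$$
where $\bar\gamma$ is the mean of $\gamma$ in normal coordinates. By Wirtinger's inequality, the resulting discs $w_1,w_2$ have total energy at most $E(u)+C/L^2$. Lemma 1(b) gives
$$\sum_iE(w_i-v_i)\le C\Big(E(u)-E(v_1)-E(v_2)+\frac C{L^2}\Big)\le\frac CL. \tag{10}$$
Since $A(u)\le A(w_1)+A(w_2)$, inequality (9) follows from (3) and (10).

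Finally, $w_1=w_2$ at $s=s_0$, and $w_i=v_i$ on the boundary. By Cauchy–Schwarz in $s$,
$$2\pi\delta^2\le2\sum_i\int_{S^1}|w_i-v_i|^2(s_0,\theta)\,d\theta\le4L\sum_iE(w_i-v_i).$$
With (10), this is the lower bound in (8). ∎

**Corollary 4.** *Let $u_n$ be an almost minimal sequence of annuli with $E(u_n)\to\beta$. Either a subsequence converges to a spanning minimal annulus, or $\beta$ is the total energy of two minimal discs spanning $\Gamma_1$ and $\Gamma_2$.*

*Proof.* Since $E(u_n)\ge\pi\operatorname{dist}(\Gamma_1,\Gamma_2)^2/L_n$, the lengths are bounded below. If a subsequence of them is bounded, apply Lemma 2. If $L_n\to\infty$, then (8) and (9) show that the two associated sequences of discs are almost minimal, with total energy tending to $\beta$. Normalize them by Möbius maps and apply Lemma 2. ∎

**Lemma 5.** *Assume (H1), and put $e_*=e_1+e_2$.*

*(a) Every disc $v$ spanning $\Gamma_i$ has $A(v)\ge e_i$. Moreover $\inf_{\mathcal H_v}E=e_i$, where $\mathcal H_v$ is the set of harmonic discs whose boundary values are those of $v$ composed with an orientation-preserving diffeomorphism of $S^1$.*

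*(b) If (H2) also holds, there is $\delta_0>0$ such that harmonic discs $v_1,v_2$ spanning $\Gamma_1,\Gamma_2$ with $E(v_1)+E(v_2)<e_*+\delta_0$ are at distance at least $\delta_0$.*

*Proof.* (a) Let $e=\inf_{\mathcal H_v}E$, and let $w=v$ or $w\in\mathcal H_v$. For every structure $a$, (U) gives a diffeomorphism $\Phi$ with $E_a(w)=E(w\circ\Phi)$. This is at least $e$, by (D) and Lemma 1(b). So $A(w)\ge e$ by (2). A minimizing sequence in $\mathcal H_v$ is therefore almost minimal. By Lemma 2, $e$ is the energy of a spanning minimal disc, so $e=e_i$.

(b) Otherwise there are pairs of discs whose distance tends to $0$ and whose total energy tends to $e_*$. By (a), both sequences are almost minimal. Lemma 2 gives two minimal discs that meet, contrary to (H2). ∎

## 5. Proof of Theorem 2

Let $y$ be defined on $Z_{L_0}$. Give the set of structures on $Z_{L_0}$ the uniform topology. For a structure $a$, let $u_a$ be the $a$-harmonic map **with the boundary values of $y$**. Let $L(a)$ be the length given by (U), and put
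$$\mathcal E(a)=E_a(u_a),\qquad \alpha(a)=A(u_a)\le\mathcal E(a).$$
After uniformization, $u_a$ is a harmonic spanning annulus on $Z_{L(a)}$ with the boundary orientations of $y$. For the standard structure $I$ we have $u_I=y$, so $\alpha(I)=\mathcal E(I)$.

These objects depend continuously on $a$. Indeed, if $K^{-1}a\le b\le Ka$, then
$$\mathcal E(a)\le E_a(u_b)\le K\mathcal E(b)\le K^2\mathcal E(a).$$
So $\mathcal E$ is continuous, $a\mapsto u_a$ is continuous in $H^1$ by Lemma 1(b), and $\alpha$ is continuous by (3). The same comparison applies to $\pi/L(a)$, which is the least $a$-energy of a real function equal to $0$ on one boundary circle and $1$ on the other.

**Step 1: a mountain pass above $e_*$.** By (8) and Lemma 5, a harmonic spanning annulus on $Z_L$, $L\ge1$, has energy at least
$$e_*+\min(\delta_0,\;c\delta_0^2/L)-C/L^2 .$$
So there are $L_1>L_0$ and $m>e_*$ such that $\mathcal E(a)\ge m$ whenever $L(a)=L_1$.

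By Lemma 5(a), we can reparametrize the boundary values of $y$ by circle diffeomorphisms $\varphi_1,\varphi_2$ so that their harmonic discs have total energy less than $m$. Lift the $\varphi_i$ to $\mathbb R$, and let $a_*$ be the image of the standard structure under the diffeomorphism
$$Z_L\to Z_{L_0},\qquad(s,\theta)\mapsto\big(L_0s/L,\ (1-s/L)\varphi_1(\theta)+(s/L)\varphi_2(\theta)\big).$$
For large $L>L_1$, the upper bound in (8) gives $\mathcal E(a_*)<m$. Define
$$\beta=\inf\ \max_{t\in[0,1]}\mathcal E(a_t),$$
where the infimum is over continuous paths of structures from $I$ to $a_*$. Such paths exist, by normalized combination, and each crosses $\{L(a)=L_1\}$. Hence
$$\beta\ge m>\max\big(e_*,\mathcal E(a_*)\big).$$

**Step 2: the area reaches $\beta$ on every path.** Suppose instead that $\alpha(a_t)<\beta$ for all $t$. By (2), for each $\tau\in[0,1]$ there is a structure $b_\tau$ with $E_{b_\tau}(u_{a_t})<\beta$ for $t=\tau$, and hence for $t$ near $\tau$. We may take $b_0=I$, because $\mathcal E(I)=\alpha(I)$, and $b_1=a_*$.

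Take a finite partition of unity subordinate to these neighbourhoods, giving full weight to $b_0$ at $t=0$ and to $b_1$ at $t=1$. The corresponding normalized combinations form a path $a'_t$ from $I$ to $a_*$ with
$$\mathcal E(a'_t)\le E_{a'_t}(u_{a_t})<\beta\quad\text{for all }t.$$
This contradicts the definition of $\beta$.

**Step 3: an almost minimal sequence strictly below $\beta$.** Let $0<\varepsilon<\beta-\mathcal E(a_*)$, and choose a path on which $\mathcal E<\beta+\varepsilon$. By Step 2 and the intermediate value theorem, it contains a structure $a$ with
$$\beta-\varepsilon<\alpha(a)<\beta .$$
By (2), there is a structure $b$ with $E_b(u_a)<\beta$.

Every normalized combination $a'$ of $a$ and $b$ satisfies $E_{a'}(u_a)<\beta+\varepsilon$. Since $\mathcal E(a)>\beta-\varepsilon$ and $\mathcal E(b)<\beta$, one of them also satisfies
$$\beta-\varepsilon<\mathcal E(a')<\beta .$$
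Lemma 1(b) gives $E_{a'}(u_a-u_{a'})\le C\varepsilon$. By (3),
$$\alpha(a')\ge\beta-\varepsilon-C\sqrt{\varepsilon\beta}.$$

Let $\varepsilon\to0$ and uniformize the maps $u_{a'}$. We obtain harmonic spanning annuli $u_n$ with
$$E(u_n)<\beta,\qquad A(u_n)\to\beta .$$
This sequence is almost minimal, and $\beta>e_*$. By Corollary 4 and (H1), a subsequence converges to a spanning minimal annulus $u$. It satisfies $E(u)=\beta>E(u_n)$, which proves Theorem 2. ∎

**Remark 6.** The definitions of $\mathcal E$ and $\alpha$ make sense for any spanning annulus $y$, without (H1) or (H2). By (2), $\alpha\ge\inf\mathcal E$, so minimizing sequences for $\mathcal E$ are almost minimal. Suppose $E(y)$ is less than the total energy of every pair of spanning minimal discs. Then Corollary 4 gives a minimal annulus with the boundary orientations of $y$ and energy at most $E(y)$. This also recovers [K1, Theorem 4.1].

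## Appendix. One disjoint pair of minimizers is not enough

We construct a smooth example in setting (C1) with these properties:

- all spanning minimal discs have least energy, and one pair of them is disjoint;
- all spanning minimal annuli are local minimizers, and one of them is strict.

Let $\Sigma\subset\mathbb R^3$ be the embedded Enneper disc $w\mapsto(w-\bar w^3/3,\operatorname{Re}w^2)$, $|w|\le1$, and let $\Gamma_1=\partial\Sigma$. Ruchert [R] proved that $\Sigma$ is the only minimal disc spanning $\Gamma_1$. In particular it has least area.

The function $(1-|w|^2)/(1+|w|^2)$, the vertical component of the normal, is a Jacobi field on $\Sigma$. The function $Q=x_1^2+x_2^2+\frac43x_3^2$ equals $(|w|+|w|^3/3)^2$ on $\Sigma$. So $\Sigma$ lies in $\Omega=\{Q\le16/9\}$ and meets $\partial\Omega$ transversally along $\Gamma_1$.

**Barriers.** Identify a neighbourhood of $\Sigma$ in $\Omega$ with $\Sigma\times(-1,1)$. Fix a nonzero smooth $\chi\ge0$ supported in the interior of $\Sigma$. The Dirichlet kernel of the Jacobi operator is spanned by the positive field above, and $\chi$ is not orthogonal to it. So for small $(t,\sigma)$ the implicit function theorem gives a function $g_{t,\sigma}$ on $\Sigma$ and a number $m(t,\sigma)$ with
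$$g_{t,\sigma}(0)=t,\qquad g_{t,\sigma}|_{\Gamma_1}=\sigma,\qquad H(\operatorname{graph}g_{t,\sigma})=m(t,\sigma)\chi .$$
Here $H>0$ means that area increases upward.

Linearizing shows that $\partial_tm(0,0)=0$ and that $\partial_tg_{0,0}$ corresponds to the positive Jacobi field. Hence, for small $t_0$, the graphs $\Sigma_t$ of $g_{t,0}$, $|t|\le t_0$, foliate a lens with edge $\Gamma_1$. By uniqueness, $m(t,0)\ne0$ for $t\ne0$. Since $\Sigma$ has least area, $m(t,0)$ has the sign of $t$. It follows that $m(t,0)=O(t^3)$.

Choose $\sigma_0>0$ so that, for $0<\sigma\le\sigma_0$, both $g$ and $m$ are positive at $(t_0,\sigma)$ and negative at $(-t_0,-\sigma)$.

**The metric.** Let $e^J$ be the Jacobian of the map $\Sigma\to\Sigma_t$ along orthogonal trajectories. As a function on the lens, $J$ is smooth, vanishes near $\Gamma_1$, is nondecreasing in $|t|$ along trajectories, and is $O(t^4)$.

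Take a smooth even cutoff $\zeta$, nonincreasing on $[0,\infty)$, equal to $1$ exactly on $[-1,1]$ and supported in $[-2,2]$. Multiply the Euclidean metric by $e^{-\zeta(t/\varepsilon)J}$ to obtain $h_\varepsilon$. This is a compactly supported perturbation of size $O(\varepsilon)$ in $C^3$. So for small $\varepsilon$ the ball of radius $2$ about $0$ contains $\Omega$ and satisfies (C1).

The Jacobian is now $e^{(1-\zeta(t/\varepsilon))J}$. Thus $\Sigma_t$ is minimal exactly when $|t|\le\varepsilon$, and these leaves have equal area. The leaves still satisfy $tH\ge0$, and the graphs of $g_{\pm t_0,\pm\sigma}$ are unaffected. Let $D_2\subset\Sigma$ be the image of $\{|w|\le\varepsilon\}$, and let $\Gamma_2=\partial D_2$.

**All solutions are near $\Sigma$.** Let $u$ be a spanning $h_\varepsilon$-minimal disc or annulus. We claim that its image lies in any given neighbourhood of $\Sigma$ once $\varepsilon$ is small.

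Minimal surfaces spanning smooth curves are smooth up to the boundary [HH]. In the Euclidean metric, $u$ is conformal and $|\Delta u|\le C\varepsilon|du|^2$, so $\Delta(Q\circ u)\ge|du|^2$. Hence $u$ lies in $\Omega$ and its energy is bounded by a multiple of its boundary length. By Hopf's lemma it is immersed and transverse to $\partial\Omega$ along any boundary component on $\Gamma_1$.

Let $\hat u$ be the Euclidean harmonic map with the same boundary values. The functions $\pm(u-\hat u)^j+C\varepsilon\,Q\circ u$ are subharmonic, so $|u-\hat u|\le C\varepsilon$. Integration by parts then gives $E(u-\hat u)\to0$ as $\varepsilon\to0$, so $E(\hat u)-A(\hat u)\to0$. For discs, the claim follows from Lemma 2 and Ruchert's theorem in the case of $\Gamma_1$, and from the convex hull property in the case of $\Gamma_2$.

For annuli, $L\to\infty$. Otherwise $\hat u$ would have a limit with constant trace $0$ on one circle, which Steps 1 and 2 of Lemma 2 exclude. Apply Lemma 3 to $\hat u$. The discs $v_1$ form an almost minimal sequence, so their images tend to $\Sigma$, while those of $v_2$ tend to $0$. By Lemma 1(a) and (10), for each $\tau>0$,
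$$\int_{\{|w_i-v_i|>\tau\}}|dw_i|^2\le C(1+\tau^{-2})\,E(w_i-v_i)\to0 .$$
So the energy of $\hat u$, and hence of $u$, outside any neighbourhood of $\Sigma$ tends to $0$. The monotonicity formula now gives the claim.

**Classification.** For small $\varepsilon$, $u$ therefore lies between the graphs of $g_{-t_0,-\sigma_0}$ and $g_{t_0,\sigma_0}$. Move the upper barrier, first decreasing $\sigma$ to $0$ and then $t$ to $0$. It stays above $u$ unless there is an interior contact or a tangency along $\Gamma_1$. In either event, the strong maximum principle or Hopf's lemma shows that $u$ lies in the barrier. Its boundary rules this out when $\sigma\ne0$. Arguing also from below, we conclude that $u$ lies in a leaf $\Sigma_t$, with $t=0$ if its boundary includes $\Gamma_2$. As a map into that leaf, $u$ is holomorphic or antiholomorphic.

Thus the minimal discs are the $\Sigma_t$ with $|t|\le\varepsilon$, and $D_2$. They all have least energy by Lemma 5(a), and $\Sigma_\varepsilon\cap D_2=\emptyset$.

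By the argument principle, a minimal annulus covers $\Sigma\setminus D_2$ once. It covers the interior of $D_2$ zero or two times, according to its boundary orientations. These orientations therefore determine its energy, which is $e_1-e_2$ or $e_1+e_2$. By Remark 6, no annulus with the same orientations has smaller energy. So every minimal annulus is a local minimizer. The conformal parametrization of $\overline{\Sigma\setminus D_2}$ is a strict one, since it is the only minimal annulus with its orientations, up to rotation. ∎

## References

- **[B]** C. Breiner, A. Fraser, L.-H. Huang, C. Mese, P. Sargent, Y. Zhang, *Existence of harmonic maps into CAT(1) spaces*, arXiv:1701.02350.
- **[C]** R. Courant, *Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces*, Interscience, 1950.
- **[CM]** T. Colding, W. Minicozzi, *Width and finite extinction time of Ricci flow*, Geom. Topol. 12 (2008).
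- **[HH]** E. Heinz, S. Hildebrandt, *Some remarks on minimal surfaces in Riemannian manifolds*, Comm. Pure Appl. Math. 23 (1970).
- **[HKW]** S. Hildebrandt, H. Kaul, K.-O. Widman, *An existence theorem for harmonic mappings of Riemannian manifolds*, Acta Math. 138 (1977).
- **[J]** J. Jost, *Two-Dimensional Geometric Variational Problems*, Wiley, 1991.
- **[JK]** W. Jäger, H. Kaul, *Uniqueness and stability of harmonic maps and their Jacobi fields*, Manuscripta Math. 28 (1979).
- **[JS]** J. Jost, M. Struwe, *Morse–Conley theory for minimal surfaces of varying topological type*, Invent. Math. 102 (1990).
- **[K1]** H. Kim, *Unstable minimal surfaces of annulus type in manifolds*, arXiv:math/0603615.
- **[K2]** H. Kim, *A variational approach to the regularity of minimal surfaces of annulus type in Riemannian manifolds*, arXiv:math/0603610.
- **[LSZ]** L. Lin, A. Sun, X. Zhou, *Min-max minimal disks with free boundary in Riemannian manifolds*, arXiv:1806.04664.
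- **[M]** C. B. Morrey, *The problem of Plateau on a Riemannian manifold*, Ann. of Math. 49 (1948).
- **[R]** H. Ruchert, *A uniqueness result for Enneper's minimal surface*, Indiana Univ. Math. J. 30 (1981).
- **[RS]** M. Rupflin, M. Schrecker, *Analysis of boundary bubbles for almost minimal cylinders*, arXiv:1707.07985.
- **[S]** M. Struwe, *A Morse theory for annulus-type minimal surfaces*, J. Reine Angew. Math. 368 (1986).
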